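\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Whf}{\Wh_{\mathrm{fin}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem*{restated}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
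\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Realising Whitehead torsion without good groups]{Realising Whitehead torsion on $4$-manifolds whose fundamental groups are not good}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact, oriented, topological $4$-manifold, with no restriction on its fundamental group. We show that every Whitehead torsion induced from finite subgroups of $\pi_1(M)$, and every torsion in a larger class coming from amenable subgroups, is realised by an $h$-cobordism on $M$. This proves the realisation part of the $5$-dimensional $s$-cobordism theorem for free products of finite groups, cocompact Fuchsian groups, and one-relator groups with torsion. The disc embedding theorem is false for most of these groups.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{realisation theorem} is the existence half of the $s$-cobordism theorem. It says that if $M$ is a compact, connected manifold of dimension at least five with fundamental group $\pi$, then each element of the Whitehead group $\Wh(\pi)$ is the torsion of an $h$-cobordism on $M$ \cite[Section~11]{Mil66}. One attaches trivial $2$-handles to $M\times[0,1]$, and then $3$-handles along spheres prescribed by an invertible matrix.

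When $M$ has dimension four the attaching spheres can still be embedded, but they have codimension two. Surgery on them may enlarge the fundamental group, in which case the result is not an $h$-cobordism. Kupers and Powell~\cite{KP26} analysed this failure and related it to a conjecture of Cohen~\cite{Coh77}. To avoid it one needs attaching spheres with \emph{geometrically dual} spheres. If $\pi$ is good, these are supplied by the sphere embedding theorem in the form established by Powell, Ray, and Teichner \cite[Theorem~B]{PRT}, and so the realisation theorem holds topologically for good groups \cite[Theorem~3.5]{KPR22}.

Krushkal~\cite{Kru26} recently proved that amenable groups are good, extending \cite{FT95a,KQ00}. On the other hand, by \cite{Ope26}, no group with a nonabelian free subgroup is good. Thus the existing proof cannot be made to apply to a group such as $\Z/5*\Z/5$. As far as we know, there was no group that is not good, and has nonzero Whitehead group, for which realisation was known on every $4$-manifold. In this article we prove realisation for several families of such groups, as a consequence of a theorem valid for all fundamental groups.

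\subsection{The realisation theorem}

For a group $H$, let $\underline{E}H$ be the classifying space for proper actions. We write $\Whf(H)$ for the image of the composite
\[
H_1^H(\underline{E}H;\mathbf{K}_{\Z})\longrightarrow K_1(\Z H)\longrightarrow \Wh(H),
\]
whose first map is the assembly map of \cite{DL98}. If $H$ is finite then $\Whf(H)=\Wh(H)$, and little is lost by keeping this case in mind on a first reading. In general $\Whf(H)$ also receives contributions from the lower $K$-groups of the finite subgroups. For instance, for $F$ finite, $\Whf(F\times\Z)$ contains the Bass--Heller--Swan summand $\wt{K}_0(\Z F)$.

\begin{theoremalpha}[Realisation theorem]\label{thm:A}
Let $M$ be a compact, connected, oriented $4$-manifold with fundamental group $\pi$. Let $\varphi\colon H\to\pi$ be a homomorphism from a finitely presented good group, and let $\tau\in\Whf(H)$. Then there is an $h$-cobordism $(W;M,M')$ with $\tau(W,M)=\varphi_*(\tau)$.
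\end{theoremalpha}

By \cite{Kru26}, $H$ may be any finitely presented amenable group. Nothing is assumed about $\pi$, nor about the intersection form of $M$.

\begin{corollaryalpha}\label{cor:B}
Let $M$ be a compact, connected, oriented $4$-manifold whose fundamental group $\pi$ is a free product of finite groups, a cocompact Fuchsian group, or a one-relator group with torsion. Then every element of $\Wh(\pi)$ is the torsion of an $h$-cobordism on $M$.
\end{corollaryalpha}

\begin{remark}\label{rem:limits}
We do not settle the realisation problem for all groups. Theorem~\ref{thm:A} does not cover the Nil summands of the Whitehead groups of virtually cyclic subgroups, nor torsions that are not sums of torsions induced from good groups. Our $h$-cobordisms are topological, even when $M$ is smooth.
\end{remark}

\begin{remark}
It may seem that Theorem~\ref{thm:A} should follow by applying the good case to a neighbourhood of a presentation complex for $H$. However that complex is in general only immersed in $M$. Each double point adds a free factor to the fundamental group of the neighbourhood, which is then no longer good.
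\end{remark}

\subsection{Embedding spheres with many duals}

We say that a subset of a $4$-manifold $X$ is \emph{$\pi_1$-null} if every loop in it is null-homotopic in $X$. The next theorem takes the place of the sphere embedding theorem when the ambient group is not good.

\begin{theoremalpha}\label{thm:C}
Let $X$ be a connected, oriented $4$-manifold, and let $\{Q_j\}_{j=1}^k$ be a generically immersed collection of framed spheres with $d$ double points in total. Suppose there are framed, generically immersed spheres $P_j^r$, for $1\leq j\leq k$ and $1\leq r\leq d+5$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for each $r$, the collection $\{P_j^r\}_{j=1}^k$ is geometrically dual to $\{Q_j\}$;
\item the $k(d+5)$ spheres $P_j^r$ are pairwise disjoint;
\item each $P_j^r$ is $\pi_1$-null, and the signs of its double points sum to zero.
\end{enumerate}
Then there are pairwise disjoint, embedded, framed spheres $\{\ol{Q}_j\}$ that have geometrically dual spheres, such that each $[\ol{Q}_j]-[Q_j]$ lies in the $\Z[\pi_1X]$-submodule of $\pi_2(X)$ spanned by the $P_l^r$.
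\end{theoremalpha}

\subsection{Outline of the proof}

First we perform surgery on $M$ along circles representing the relators of $H$. The new manifold contains an embedded thickening $N$ of the presentation complex. The price is a pair of dual spheres $P_j$ and $Q_j$ for each relator, which must be removed at the end. The sphere $Q_j$ is immersed and lies outside $N$, while $P_j$ is embedded and meets $N$ in the cocore of a $2$-handle. We count the double points of $\{Q_j\}$ now, and set aside as many parallel copies of each $P_j$ as Theorem~\ref{thm:C} will require.

Next we realise the torsion inside $N$, in the complement of all these cocores. That complement has free fundamental group, over which our matrix need not be invertible. We repair both defects by finger moves of each cocore on itself, keeping the cocores disjoint and $\pi_1$-null. The finger moves make the group good. They also replace the group ring, as far as the existence of dual spheres is concerned, by an extension of $\Z H$ that is nilpotent when $H$ is finite. Invertible matrices lift to such an extension, so the attaching spheres acquire duals. Finally we use Theorem~\ref{thm:C} to cancel the initial surgeries.

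The dual spheres come from the main idea of \cite{PRT}. Clifford tori can be placed so near to the double points that they miss everything constructed earlier, and hence capped Clifford tori can be used again and again. We use five successive families of them to prove Theorem~\ref{thm:C}.

Several other ingredients are also not ours. The use of $\pi_1$-null capped surfaces in place of a good group goes back to Freedman and Quinn \cite[Proposition~3.3 and Chapter~6]{FQ}. Theorem~\ref{thm:C} is a relative of their results in which geometric duals are obtained in the output, a step that \cite[Remark~4.3]{PRT} points out is missing from the proof of that proposition. Working with parallel copies of surfaces that are disjoint but have self-intersections, by means of Milnor's group~\cite{Mil54}, is an idea of Freedman and Teichner~\cite{FT95b}. What is new is the use of the resulting nilpotence to lift Whitehead torsion, in Section~\ref{sec:local}, and its combination with the count above.

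\subsection*{Conventions}
Manifolds are topological and oriented, and embeddings are locally flat. An $h$-cobordism on $M$ is a product over $\partial M$. Maps of surfaces are generic immersions, which is no loss by \cite[Theorem~1.5]{PRT}. We write $\lambda$, $\mu$, and $\wt\mu$ for the equivariant intersection, self-intersection, and reduced self-intersection numbers. A sphere is \emph{framed} if its normal bundle is trivial.

\subsection*{Outline}
Section~\ref{sec:applications} deduces Corollary~\ref{cor:B} and some other consequences. Section~\ref{sec:prelims} collects the operations and quoted results that we need. We prove Theorem~\ref{thm:C} in Section~\ref{sec:duals}, carry out the construction inside $N$ in Section~\ref{sec:local}, and prove Theorem~\ref{thm:A} in Section~\ref{sec:proof}.

\section{Applications of the realisation theorem}\label{sec:applications}

Throughout this section $M$ is a compact, connected $4$-manifold with fundamental group $\pi$.

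\begin{corollary}\label{cor:subgroup}
Every element of the subgroup of $\Wh(\pi)$ generated by the classes $\varphi_*(\tau)$ of Theorem~\ref{thm:A} is the torsion of an $h$-cobordism on $M$. In particular this holds for the image of $\bigoplus_F\Wh(F)\to\Wh(\pi)$, where $F$ runs over the finite subgroups of $\pi$.
\end{corollary}

\begin{proof}
The far end of an $h$-cobordism on $M$ again has fundamental group $\pi$, so Theorem~\ref{thm:A} applies to it. Torsion is additive when $h$-cobordisms are stacked.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
It suffices to see that $\Wh(\pi)$ is generated by the Whitehead groups of finite subgroups. For free products this is Stallings' formula $\Wh(G_1*G_2)\cong\Wh(G_1)\oplus\Wh(G_2)$ \cite{Sta65}. In the other two cases $\pi$ is hyperbolic, so it satisfies the $K$-theoretic Farrell--Jones conjecture~\cite{BLR08}. Moreover each nontrivial finite subgroup lies in a unique maximal finite subgroup, and these are self-normalising. Under these conditions $\Wh(\pi)$ is the direct sum of the Whitehead groups of the maximal finite subgroups, one from each conjugacy class \cite[Theorem~5.1]{DL03}.
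\end{proof}

For example, if $\pi$ is the $(2,3,7)$ triangle group then $\Wh(\pi)\cong\Wh(\Z/7)\cong\Z^2$. So every $M$ with this fundamental group is the base of infinitely many $h$-cobordisms, distinguished by their torsions.

\begin{corollary}
Let $H\leq\pi$ be virtually polycyclic and let $\tau\in\Wh(H)$. Then some nonzero multiple of the image of $\tau$ in $\Wh(\pi)$ is the torsion of an $h$-cobordism on $M$.
\end{corollary}

\begin{proof}
The group $H$ is finitely presented and good. It satisfies the Farrell--Jones conjecture~\cite{BFL14}, and the relative assembly map from finite to virtually cyclic subgroups is a rational isomorphism~\cite{LS16}. Hence $\Wh(H)/\Whf(H)$ is a torsion group.
\end{proof}

\section{Definitions and operations}\label{sec:prelims}

We refer to \cite[Chapters~1 and~2]{FQ} for capped gropes, tubing, and pushing down. A group $G$ is \emph{good} if, for every disc-like capped grope of height $1.5$ and every homomorphism from its fundamental group to $G$, the thickened grope contains an immersed disc with the same framed boundary whose double point loops all map trivially to $G$. Nilpotent groups are good, and extensions and direct limits of good groups are good~\cite{FT95a}. Three operations will be used repeatedly.

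\emph{Finger moves} \cite{Cas86}. Let $m$ be a meridian of a surface, and let $w$ be an element of the fundamental group of its complement. There is a finger move of the surface on itself that changes this group by adding the relation $[m,wmw^{-1}]=1$. The two new double points have opposite signs, and their group element is the image of $w^{\pm1}$ in the ambient fundamental group. A finger move is supported near an arc, so it can be made to miss any given $2$-complex in the complement.

\emph{Contraction and push-off} \cite[Section~2.3]{FQ}. Contraction turns a capped torus into a framed immersed sphere in its neighbourhood. Any sheets that crossed the caps can be pushed off this sphere by a regular homotopy in the same neighbourhood. The only new intersections are among the sheets that were pushed.

\emph{Capping Clifford tori} \cite[Section~5]{PRT}. Let $Q$ be a generically immersed collection of spheres with framed, geometrically dual spheres $g$. Suppose that the double points of $Q$ are paired by disjoint Whitney circles. For each circle, take the Clifford torus at one of its two double points. Cap the torus with meridional discs of $Q$, tubed into parallel copies of $g$. The resulting capped tori lie in the complement of $Q$, and we denote the collection by $T^c(g)$. The following observation from \cite{PRT} is what allows the construction to be repeated.

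\begin{lemma}\label{lem:thin}
Let $Y$ be a finite union of surfaces that meets some neighbourhood of $Q$ only in collars of the Whitney circles and in finitely many meridional discs of $Q$. Then $T^c(g)$ may be chosen so that each torus meets $Y$ in a single point, lying on the corresponding collar, and so that the caps meet $Y$ only along their parallel copies of $g$.
\end{lemma}

\begin{proof}
Build the tori and the tubes inside the given neighbourhood. Guide the tubes by disjoint arcs in the domain of $Q$ that avoid the Whitney arcs and the centres of the meridional discs. This is possible because finitely many disjoint arcs and points do not separate a sphere.
\end{proof}

\begin{definition}\label{def:system}
Let $Q$ be a generically immersed collection of spheres in a connected $4$-manifold $X$. A \emph{grope system} for $Q$ consists of the following.
\begin{enumerate}[label=(\roman*)]
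\item Framed, geometrically dual spheres for $Q$.
\item Disjoint Whitney circles pairing all the double points of $Q$, and disjoint disc-like capped gropes of height $6.5$ in $X\sm\nu Q$, with mutually disjoint caps, whose attaching regions are the framed Whitney circles.
\item Capped Clifford tori in $X\sm\nu Q$, one for each grope. Each torus meets the bottom stage of its grope in one point, and there are no other intersections between the capped tori and the capped gropes. The tori lie in a boundary collar, which the gropes and the caps of the tori meet only in collars of their boundaries.
\end{enumerate}
\end{definition}

\begin{theorem}[Powell--Ray--Teichner]\label{thm:PRT}
Let $Q=\{Q_i\}$ be a generically immersed collection of spheres in a connected $4$-manifold $X$.
\begin{enumerate}
\item Suppose that $\lambda(Q_i,Q_j)=0=\mu(Q_i)$ for all $i,j$, and that $Q$ has algebraically dual spheres $\{g_i\}$ with $\lambda(g_i,g_j)=0=\wt\mu(g_i)$ for all $i,j$. Then $Q$ is regularly homotopic to a collection with a grope system.
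\item Suppose that $Q$ has a grope system. Suppose also that each component of the top $1.5$ stages of the gropes contains an immersed disc, with the same framed boundary, whose double point loops are null-homotopic in $X$. Then $Q$ is regularly homotopic to a collection of pairwise disjoint embedded spheres that has geometrically dual spheres.
\end{enumerate}
\end{theorem}

These are the two halves of the proof of \cite[Theorem~A]{PRT}, applied after deleting a small ball centred on each sphere. Part (1) is \cite[Section~5]{PRT} as far as the application of \cite[Lemma~4.1]{PRT}. Part (2) is \cite[Lemma~4.2]{PRT}, with $n=4$, followed by the rest of that section. The hypothesis on $\pi_1(X)$ is used there exactly once, at the start of the proof of Lemma~4.2, to find the discs that we have assumed in (2).

\section{Constructing disjoint dual spheres}\label{sec:duals}

The next lemma shows that one $\pi_1$-null family of capped tori yields any number of disjoint dual spheres; compare \cite[Proposition~3.3]{FQ}.

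\begin{lemma}\label{lem:copies}
Let $Q$ and $g$ be as in Lemma~\ref{lem:thin}, and suppose that $Q\cup g$ is $\pi_1$-null. Let $D$ be a collection of immersed Whitney discs for the Whitney circles, with interiors disjoint from $Q$, and let $s\geq1$. In any neighbourhood of $T^c(g)$ there are $s$ collections of framed spheres with the following properties. The spheres are all $\pi_1$-null and pairwise disjoint. After a regular homotopy of the interior of $D$, supported in the neighbourhood, each collection is geometrically dual to $D$. If $D$ misses the caps of $T^c(g)$, then no homotopy is needed.
\end{lemma}

\begin{proof}
Take $s$ parallel copies of $T^c(g)$, and list all the resulting capped tori in some order. Their bodies are disjoint, and each meets $D$ once. Contract the first capped torus, and push off the contraction all sheets of $D$ and all caps of later tori. The resulting sphere misses the later capped tori and meets $D$ in one point. Now treat the second capped torus in the same way, and so on. Each step is supported away from the spheres already made. All the spheres lie in a small neighbourhood of $Q\cup g$, so they are $\pi_1$-null.
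\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Remove each of the $d$ double points of $\{Q_j\}$ by tubing one sheet into a sphere $P_l^r$ dual to the other sheet, using a different $r\leq d$ each time. Call the result $Q'=\{Q_j'\}$. By (ii) the spheres $Q'_j$ are pairwise disjoint, and their double points are those of the spheres $P_l^r$ that were used. So each $Q_j'$ is framed and $\pi_1$-null, and $\mu(Q'_j)=0$ by (iii). The class $[Q_j']-[Q_j]$ lies in the required submodule. It therefore suffices to check the hypotheses of Theorem~\ref{thm:PRT}(2) for $Q'$, since a regular homotopy preserves normal Euler numbers.

Write $g^0,\dots,g^4$ for the five unused collections of dual spheres. They are geometrically dual to $Q'$, and each $Q'\cup g^a$ is $\pi_1$-null. Pair the double points of $Q'$ by framed, immersed Whitney discs $D$ with disjoint boundaries. Tube $D$ into parallel copies of $g^0$ to make its interior disjoint from $Q'$. From now on, each new family of capped Clifford tori is chosen using Lemma~\ref{lem:thin}, with $Y$ the union of all the other surfaces in use at that stage.

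\emph{Step 1: separating $g^1,\dots,g^4$ from $D$.}
Let $s$ be the number of points in $D\cap(g^1\cup\dots\cup g^4)$. Apply Lemma~\ref{lem:copies} to $T^c(g^0)$, in a neighbourhood that misses $g^1,\dots,g^4$. The homotopy of $D$ may create new double points of $D$, but it does not change $s$. Remove each of the $s$ points by tubing the relevant sphere of $g^a$ into one of the new duals for $D$, using a different dual each time. The spheres in $g^1,\dots,g^4$ are still framed, $\pi_1$-null, pairwise disjoint, and geometrically dual to $Q'$. They are now disjoint from $D$.

\emph{Step 2: making $D$ $\pi_1$-null.}
The caps of $T^c(g^1)$ miss $D$. So Lemma~\ref{lem:copies} provides, without moving $D$, a separate dual sphere for each double point of $D$. These spheres miss $g^2$, $g^3$, and $g^4$. Tube into them to remove the double points. We obtain pairwise disjoint, $\pi_1$-null Whitney discs $D'$, with the same framed boundaries as $D$, that miss $g^2$, $g^3$, and $g^4$.

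Observe that $Z:=Q'\cup D'\cup g^2\cup g^3$ is $\pi_1$-null. Indeed, it is obtained from $Q'$ by adding disjoint $\pi_1$-null pieces, each of which meets $Q'$ in a connected set, namely a Whitney circle or a point.

\emph{Step 3: building the gropes.}
Tube the double points of $D'$ into parallel copies of $T^c(g^2)$. This gives capped surfaces with disjointly embedded bodies, whose caps meet only caps. Push the cap intersections down to the bodies, and tube into parallel copies of $T^c(g^3)$. Since $g^2$ and $g^3$ are disjoint, the result is a collection of capped gropes of height two. It lies in a small neighbourhood of $Z$ and misses $g^4$. By grope height raising \cite[Proposition~2.7]{FQ}, as in the proof of \cite[Lemma~4.1]{PRT}, any neighbourhood of it contains capped gropes of height $6.5$ with mutually disjoint caps and the same attaching regions.

These gropes, together with $g^4$ and $T^c(g^4)$, form a grope system for $Q'$. The gropes lie near $Z$, so they are $\pi_1$-null. Contracting their top $1.5$ stages thus gives the discs required in Theorem~\ref{thm:PRT}(2).
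\end{proof}

\section{Realising torsion in the complement of cocores}\label{sec:local}

Let $H$ be a finitely presented good group. Let $N$ be obtained from an oriented $4$-dimensional $1$-handlebody $V$ by attaching $2$-handles, with any framings, such that $\pi_1(N)=H$. Let $\CC$ be a finite collection of disjoint parallel copies of the cocores, including at least one for each $2$-handle. Put $N_n:=N\#n(S^2\times S^2)$, with the sums taken in the interior of $V$, and let $a_i$ and $b_i$ be the two factors of the $i$th summand. The goal of this section is the following.

\begin{proposition}\label{prop:local}
Let $\tau\in\Whf(H)$. There exist an integer $n$, a matrix $A\in\GL_n(\Z H)$ representing $\tau$, and the following surfaces in $N_n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Pairwise disjoint, $\pi_1$-null discs $\CC'$, obtained from $\CC$ by finger moves.
\item Pairwise disjoint, embedded, framed spheres $\ol{f}_1,\dots,\ol{f}_n$ in the interior, disjoint from $\CC'$, that have geometrically dual spheres and satisfy $[\ol{f}_i]=\sum_jA_{ij}[a_j]$ in $\pi_2(N_n)$.
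\end{enumerate}
\end{proposition}

\subsection{Lifting the matrix}

Let $\Phi:=\pi_1(N\sm\CC)$, and choose a meridian $m_c\in\Phi$ for each $c\in\CC$. These normally generate the kernel of the surjection $\Phi\to H$. Define $G$ to be the quotient of $\Phi$ by the relations
\begin{equation}\label{eq:milnor}
[m_c,\,wm_cw^{-1}]=1\qquad\text{for all $c\in\CC$ and all $w$ with trivial image in $H$.}
\end{equation}
These are the relations that can be imposed by finger moves keeping the discs disjoint and $\pi_1$-null.

Let $G_0$ be the kernel of $G\to H$. For $\ell=(c,h)\in\CC\times H$, let $B_\ell$ be the subgroup generated by the elements $xm_cx^{-1}$, where $x\in G$ maps to $h$. Each $B_\ell$ is normal in $G_0$, and is abelian by \eqref{eq:milnor}. The $B_\ell$ generate $G_0$, and conjugation by $G$ permutes them through the action of $H$ on $\CC\times H$.

\begin{lemma}\label{lem:good}
The group $G$ is good.
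\end{lemma}

\begin{proof}
A product of finitely many abelian normal subgroups is nilpotent. So $G_0$ is a direct limit of nilpotent groups, and $G$ is an extension of the good group $H$ by the good group $G_0$.
\end{proof}

Let $J$ be the two-sided ideal of $\Z G$ generated by the products $(x-1)(y-1)$, where $x$ and $y$ lie in the same $B_\ell$. It is preserved by the involution of $\Z G$. Put $R:=\Z G/J$. This ring is graded by $H$, each homogeneous piece $R_h$ contains a unit, and there is a graded surjection $R\to\Z H$.

\begin{lemma}\label{lem:lift}
Every $\tau\in\Whf(H)$ is represented by the image of an invertible matrix over $R$.
\end{lemma}

\begin{proof}
For a subgroup $L\leq H$ write $R_L:=\bigoplus_{h\in L}R_h$. The elements $x-1$, for $x\in B_\ell$, generate a two-sided ideal $\mathfrak{b}_\ell$ of $R_{\{1\}}$. Since $B_\ell$ is normal in $G_0$, we have $\mathfrak{b}_\ell^2=0$. The kernel of $R_L\to\Z L$ is $\sum_\ell\mathfrak{b}_\ell R_L$.

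Suppose that $L$ is finite. Then $\CC\times H$ is the union of its finite $L$-invariant subsets. The sum of the $\mathfrak{b}_\ell$ over such a subset is a nilpotent ideal of $R_{\{1\}}$, preserved by conjugation by the homogeneous units of $R_L$. It therefore generates a nilpotent ideal of $R_L$. So the kernel of $R_L\to\Z L$ is a directed union of nilpotent ideals. It follows that $K_i(R_L)\to K_i(\Z L)$ is surjective for $i=1$ and bijective for $i\leq0$ \cite{Bas68}. If $H$ is finite, this finishes the proof.

In general, for a transitive $H$-set $S$, consider the $\Z$-linear category with object set $S$ whose morphisms from $s$ to $s'$ form the group $\bigoplus_{hs=s'}R_h$. Taking nonconnective $K$-theory gives a functor $\mathbf{K}_R$ from the orbit category of $H$ to spectra, whose value at $H/L$ is equivalent to the $K$-theory spectrum of $R_L$. The same construction for $\Z H$ gives $\mathbf{K}_\Z$. By the previous paragraph, the cofibre of $\mathbf{K}_R\to\mathbf{K}_\Z$ has trivial homotopy groups in degrees at most one, on every orbit with finite isotropy. Hence
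\[
H_1^H(\underline{E}H;\mathbf{K}_R)\longrightarrow H_1^H(\underline{E}H;\mathbf{K}_\Z)
\]
is surjective. By naturality of assembly, $\tau$ lies in the image of $K_1(R)$.
\end{proof}

\subsection{Finding the dual spheres}

Choose a matrix $\wh{A}$ over $\Z\Phi$ whose image over $R$ is invertible, and whose image $A\in\GL_n(\Z H)$ represents $\tau$. By tubing together parallel copies of the $a_j$, with either orientation, along arcs that miss $\CC$, we obtain pairwise disjoint, embedded, framed spheres $f=\{f_i\}_{i=1}^n$ with
\[
[f_i]=\textstyle\sum_j\wh{A}_{ij}[a_j]\in\pi_2(N_n\sm\CC).
\]
Lift each $m_c$ to a meridian in $\pi_1(N_n\sm(\CC\cup f))$, and let $\Gamma$ be the quotient of this group by the relations \eqref{eq:milnor}. Here $w$ now ranges over the elements of this larger group that map trivially to $H$. Let $u_i\in\Gamma$ be a meridian of $f_i$, and let $K$ be the normal closure of the $u_i$. Then $\Gamma/K=G$.

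\begin{lemma}\label{lem:perfect}
The group $K$ is perfect.
\end{lemma}

\begin{proof}
The abelianisation $K^{\mathrm{ab}}$ is a $\Z G$-module under conjugation, generated by the $u_i$. Define subgroups $\wt{B}_\ell\leq\Gamma$ in the same way as the $B_\ell$. Each $\wt{B}_\ell$ maps onto $B_\ell$, is abelian, and is normalised by $K$, because $K$ maps trivially to $H$. For $x,y\in\wt{B}_\ell$ and $z\in K$ we therefore have $[y,z]\in\wt{B}_\ell$, and hence $[x,[y,z]]=1$. In $K^{\mathrm{ab}}$ this reads $(x-1)(y-1)z=0$. So $J$ annihilates $K^{\mathrm{ab}}$, which is thus an $R$-module.

The sphere $b_j$ misses $\CC$. Puncturing it at its intersections with $f$ gives the relation $\sum_i\lambda(b_j,f_i)\,u_i=0$ in $K^{\mathrm{ab}}$. The matrix of these $n$ relations is the conjugate transpose of $\wh{A}$, which is invertible over $R$. Hence every $u_i$ vanishes in $K^{\mathrm{ab}}$.
\end{proof}

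\begin{proof}[Proof of Proposition~\ref{prop:local}]
By Lemma~\ref{lem:perfect}, each $u_i$ is a product of commutators of products of conjugates of the $u_j^{\pm1}$. These $n$ equations are consequences of finitely many of the relations \eqref{eq:milnor}. Impose those relations by finger moves on $\CC$ in the complement of $f$. The discs remain pairwise disjoint and $\pi_1$-null. Let $U\subseteq N_n$ be their exterior, and let $\Lambda:=\Z[\pi_1U]$.

The kernel of $\pi_1(U\sm f)\to\pi_1(U)$ is now perfect, which says that $H_1(U\sm f;\Lambda)=0$. Therefore
\[
\pi_2(U)\cong H_2(U;\Lambda)\longrightarrow H_2(U,U\sm f;\Lambda)\cong\Lambda^n
\]
is surjective. This map records intersection numbers with the $f_i$, so $f$ has algebraically dual spheres $\{g_i\}$ in $U$.

A closed surface in $U$ has zero intersection number with every cocore. Its class in $H_2(N_n;\Z)$ thus lies in the span of the $a_j$ and $b_j$, and has even square. It follows that the hermitian matrix $(\lambda(g_i,g_j))$ can be written as $E+E^*$ for some matrix $E$ over $\Lambda$. Replace $g_i$ by $g_i-\sum_jE_{ij}f_j$. Then $\lambda(g_i,g_j)=0$ for all $i,j$, and since $U$ is oriented this also gives $\wt\mu(g_i)=0$. By Theorem~\ref{thm:PRT}(1), after a regular homotopy in $U$ the collection $f$ has a grope system.

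There is a homomorphism $\pi_1(U)\to G$, and $G$ is good by Lemma~\ref{lem:good}. So each component of the top $1.5$ stages of the gropes contains an immersed disc, with the same framed boundary, whose double point loops map trivially to $G$. There are finitely many of these loops, so finitely many further relations \eqref{eq:milnor} suffice to kill them in $\pi_1(U)$. Impose these by further finger moves, along arcs that miss $f$ and its grope system. Let $\CC'$ be the resulting discs, which satisfy (i).

In the exterior of $\CC'$, the hypotheses of Theorem~\ref{thm:PRT}(2) hold. We obtain disjoint embedded spheres $\{\ol{f}_i\}$ with geometric duals. They are regularly homotopic to the original $\{f_i\}$, so they are framed and lie in the classes required by (ii).
\end{proof}

\section{Proof of the realisation theorem}\label{sec:proof}

We restate the theorem for convenience.

\begin{restated}
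Let $M$ be a compact, connected, oriented $4$-manifold with fundamental group $\pi$. Let $\varphi\colon H\to\pi$ be a homomorphism from a finitely presented good group, and let $\tau\in\Whf(H)$. Then there is an $h$-cobordism $(W;M,M')$ with $\tau(W,M)=\varphi_*(\tau)$.
\end{restated}

\begin{proof}
Fix a finite presentation of $H$ with $k$ relators. The complement of a point in $M$ is smoothable \cite[Theorem~8.2]{FQ}. So the interior of $M$ contains a $1$-handlebody $V$, a regular neighbourhood of a wedge of circles representing the images of the generators under $\varphi$. Represent the relators by disjoint framed circles in $\partial V$.

Write $\partial D^3=S^2=D_+\cup D_-$, and let $p$ be the centre of $D_-$. For each relator, choose a copy of $S^1\times D^3$ in $M$ that meets $V$ exactly in $S^1\times D_+$, identified with the framed neighbourhood of the relator circle. Removing $V$ and these $k$ tubes does not change the fundamental group of $M$. Hence the $j$th circle $S^1\times\{p\}$ bounds an immersed disc $\Delta_j$ outside them.

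Attach $2$-handles to $M\times[0,1]$ along the tubes. The new top boundary $M^+$ is obtained by replacing each $S^1\times D^3$ with $D^2\times S^2$, and $\pi_1(M^+)=\pi$. It contains
\[
N:=V\cup\textstyle\bigcup_j(D^2\times D_+),\qquad Q_j:=\Delta_j\cup(D^2\times\{p\}),
\]
where $\pi_1(N)=H$ and the spheres $Q_j$ miss $N$. Changing the framing of the $j$th relator circle by one twist changes the normal Euler number of $Q_j$ by one. Choose the framings so that every $Q_j$ is framed.

Let $d$ be the total number of double points of $\{Q_j\}$. In the $j$th copy of $D^2\times S^2$, take $d+5$ disjoint spheres $\{z_r\}\times S^2$. These are parallel to the belt sphere $P_j$ of the $j$th $2$-handle, and they meet $N$ in a collection $\CC$ of cocores. Apply Proposition~\ref{prop:local} to $N$, $\CC$, and $\tau$. Attach $n$ trivial $2$-handles along $V$, with belt spheres $b_1,\dots,b_n$. The top boundary becomes $M^+_n:=M^+\#n(S^2\times S^2)$, which contains $N_n$.

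Replacing $\CC$ by $\CC'$ turns the spheres $\{z_r\}\times S^2$ into spheres $P_j^r$, obtained from them by finger moves. The $P_j^r$ satisfy conditions (i)--(iii) of Theorem~\ref{thm:C} in $M_n^+$. Both they and the $Q_j$ are disjoint from the $\ol{f}_i$.

Now attach $3$-handles along the $\ol{f}_i$, and let $X$ be the new top boundary. Since the $\ol{f}_i$ have geometric duals, the inclusions of $M_n^+\sm\bigcup\nu\ol{f}_i$ into $M_n^+$ and into $X$ both induce isomorphisms on fundamental groups. So the $P_j^r$ are $\pi_1$-null in $X$ too, and Theorem~\ref{thm:C} applies in $X$. It gives disjoint, embedded, framed spheres $\{\ol{Q}_j\}$ with geometric duals. All intersection numbers among the $P_l^r$ vanish, so with suitable orientations and basing paths $\lambda(\ol{Q}_j,P_l^r)=\delta_{jl}$. By general position we may assume that the $\ol{Q}_j$ miss the belt circles of the $3$-handles, and hence lie in $M_n^+\sm\bigcup\nu\ol{f}_i$. Attach $3$-handles along the $\ol{Q}_j$, and call the resulting cobordism $(W;M,M')$.

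The $2$-handles were attached along null-homotopic circles, so $\pi_1(W)=\pi$. The chain complex $C_*(W,M;\Z\pi)$ is concentrated in degrees two and three. Its differential records the intersections of the attaching spheres $\ol{f}_i,\ol{Q}_j$ with the belt spheres $b_i,P_j$. As $P_j$ is homotopic to $P_j^r$, which misses the $\ol{f}_i$, the matrix of the differential is
\[
\begin{pmatrix}\varphi(A)&0\\ *&I\end{pmatrix}.
\]
This is invertible. So $M\to W$ is a homotopy equivalence, with torsion $\pm\varphi_*(\tau)$ according to one's sign convention. We may replace $\tau$ by $-\tau$ at the outset if necessary.

Finally, each $3$-handle was attached along a sphere with a geometric dual, so $\pi_1(M')\to\pi_1(W)$ is an isomorphism. By Poincar\'e--Lefschetz duality $H_*(W,M';\Z\pi)=0$. Thus $M'\to W$ is also a homotopy equivalence, and $W$ is the desired $h$-cobordism.
\end{proof}

\begin{remark}
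The hypothesis $\tau\in\Whf(H)$ was used only through Lemma~\ref{lem:lift}. When $H$ is infinite, the kernel of $R\to\Z H$ need not be nilpotent, and we do not know whether the Nil summands of $\Wh(H)$ lift to $K_1(R)$. This is the source of the first restriction in Remark~\ref{rem:limits}.
\end{remark}

\end{document}
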